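\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ADV}{\mathrm{ADV}}

\title{Beyond the Coin Flip:\\ Robust and Consistent Online Matching of Indivisible Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In learning-augmented online bipartite matching, each arriving item comes with a suggested partner of unknown quality. An algorithm is $R$-robust if it always earns an $R$ fraction of the optimum, and $C$-consistent if it always earns a $C$ fraction of the value of the suggestions. The baseline flips a coin between following the suggestions and running RANKING. Algorithms that beat this baseline at every robustness level were known only for divisible items or small bids, which left open the original problem of Karp, Vazirani and Vazirani.

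We show that the baseline can be beaten with indivisible items. For vertex-weighted matching and every $R\in(0,1-\frac1e)$, we give a randomized $R$-robust algorithm with consistency strictly above $1+R+\ln(1-R)$. This lowers the loss in consistency from $\Theta(R)$ to the optimal order $\Theta(R^2)$, and it exceeds the guarantee that Choo, Jin and Shin obtained with divisible items. For unweighted matching, where the baseline is stronger, a second algorithm lets us beat it for every $R\in(\frac12,1-\frac1e)$. Both algorithms build on the rank thresholds that Borst and Springer introduced for class-fair matching.
\end{abstract}

\section{Introduction}
Platforms that assign ad impressions or ride requests in real time usually have a forecasting system that recommends an assignment. Such recommendations are valuable on a typical day and can be badly wrong on an unusual one. A platform would like to profit from them while keeping a worst-case guarantee.

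In online bipartite matching, the agents are known at the start, and items arrive in adversarial order. Each item must be given to a neighboring agent at once or be lost. The RANKING algorithm~\cite{kvv} and its vertex-weighted extension~\cite{agkm} earn a $1-\frac1e$ fraction of the optimum, which is best possible. In the learning-augmented model~\cite{mns,jinma,cjs}, each item also carries a suggested agent. Performance is then measured against both the optimum (\emph{robustness} $R$) and the suggested matching (\emph{consistency} $C$).

\paragraph{Robustness-consistency tension.}
RANKING achieves $(R,C)=(1-\frac1e,1-\frac1e)$. Following the suggestions achieves $(0,1)$, or $(\frac12,1)$ in unweighted graphs if they are first completed greedily. An initial coin flip between the two gives the segment joining these points. Choo, Jin and Shin~\cite{cjs} asked whether this segment can be beaten along its whole length. They showed that it can when items are divisible, and Lindermayr, Megow and Paul~\cite{lmp} have since obtained further tradeoffs for divisible items. Fractional matchings cannot in general be rounded online without loss (see~\cite{bnw}), so these results leave the classical model unresolved:
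\begin{quote}
\emph{When items are indivisible, can an online algorithm beat the coin flip at every intermediate level of robustness?}
\end{quote}

\subsection{Our Contributions}
We answer this question positively, both with and without vertex weights.

\paragraph{1. A quadratic price of robustness with vertex weights.}
Our main algorithm, \textbf{Discounted Ranking Till Threshold} (DRTT), is a version of RANKING in which an agent's price changes when the agent is suggested.

\begin{theorem}[Informal: Vertex-Weighted Matching]\label{thm:w-informal}
For every $R\in(0,1-\frac1e)$, DRTT can be made $R$-robust with consistency strictly greater than $1+R+\ln(1-R)$.
\end{theorem}

This curve is strictly concave and has the same endpoints as the coin flip, so it lies strictly above it in between. It also dominates the guarantee of the divisible algorithm LAB of~\cite{cjs} (Appendix~\ref{apx:lab}). Table~\ref{tab} gives sample values. The loss $1-C$ is at most $R^2$, and every algorithm loses at least $R^2/4$.

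\begin{table}[t]
\centering
\begin{tabular}{llcccc}
\toprule
 & Items & $R=0.2$ & $R=0.4$ & $R=0.5$ & $R=0.6$\\
\midrule
Coin flip & indivisible & 0.884 & 0.767 & 0.709 & 0.651\\
LAB~\cite{cjs} & divisible & 0.948 & 0.854 & 0.784 & 0.680\\
$1+R+\ln(1-R)$ & & 0.977 & 0.889 & 0.807 & 0.684\\
DRTT (Theorem~\ref{thm:weighted}) & indivisible & 0.977 & 0.892 & 0.815 & 0.697\\
\bottomrule
\end{tabular}
\caption{Approximate consistency at robustness $R$ for vertex-weighted matching.}
\label{tab}
\end{table}

\paragraph{2. Beating the stronger unweighted baseline.}
Without weights, the coin flip pays $\frac{2}{e-2}\approx2.78$ units of consistency for each unit of robustness above $\frac12$. The divisible algorithm PAW of~\cite{cjs} initially pays $2$. Our \textbf{Guided Hybrid Ranking} initially pays $\frac4e\approx1.47$.

\begin{theorem}[Informal: Unweighted Matching]\label{thm:u-informal}
For small $\delta>0$, Guided Hybrid Ranking can be made $(\frac12+\delta)$-robust and $(1-\frac4e\delta-O(\delta^2))$-consistent. Mixing it with the two baseline algorithms beats the coin flip for every $R\in(\frac12,1-\frac1e)$.
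\end{theorem}

We do not determine the exact Pareto frontier in either model.

\paragraph{Techniques.}
We start from an idea of Borst and Springer~\cite{bs}, who balance class fairness against welfare. They split each agent at a threshold $\gamma$ and let each part serve one objective. For indivisible items the threshold applies to the agent's random rank, and the dual prices follow the same split. Filling agents up to $\gamma$ secures a $1-e^{-\gamma}$ fraction of their fairness benchmark in the divisible case. In DRTT, the ranks below $\gamma$ secure the same fraction of the optimum, and the ranks above $\gamma$ are held back until the agent is suggested.

The new difficulty is to decide how strongly an item should favor its suggestion. A divisible algorithm can read the water level among the other neighbors and respond to it. If a price in RANKING responds to which agents are still free, the monotonicity behind its analysis is lost. We therefore calibrate a discount against the \emph{distribution} of the algorithm's state, so that one robustness constraint is tight in expectation. The discount does not depend on the realized ranks, and monotonicity survives. A pointwise inequality (Claim~\ref{clm:pointwise}) then shows that tightness of this constraint forces consistency, whatever the distribution is.

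Guided Hybrid Ranking uses thresholds in the opposite direction. A suggestion is followed when the agent's rank is below a threshold, and RANKING is run on the remaining agents. Each agent receives its own threshold from a deterministic water-filling guide.

\paragraph{Organization.}
Section~\ref{sec:rw} reviews earlier work and Section~\ref{sec:prelim} sets up the model. Sections~\ref{sec:weighted} and~\ref{sec:unweighted} treat the weighted and unweighted problems. Section~\ref{sec:discuss} lists what remains open.

\section{Related Work}\label{sec:rw}

\paragraph{Online Matching.}
We use the randomized primal-dual analysis of Devanur, Jain and Kleinberg~\cite{djk}, in the language of prices due to Eden et al.~\cite{effs}. Setting a parameter from the law of the algorithm's own execution is familiar from attenuation and contention resolution schemes; see, for example,~\cite{efgt}. Our bound on the probability that a whole set of agents stays unmatched (Claim~\ref{clm:marks}) is modeled on the invariants of online correlated selection~\cite{gao}.

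\paragraph{Divisible Matching with Advice.}
Mahdian, Nazerzadeh and Saberi~\cite{mns} introduced untrusted suggestions for AdWords with small bids, along with the idea of boosting the suggested advertiser's score. Spaeh and Ene~\cite{se} treated display ads. Jin and Ma~\cite{jinma} found the optimal tradeoff when items arrive in two batches. The work closest to ours is that of Choo, Jin and Shin~\cite{cjs}. We adopt their model, restricted to integral suggestions, and our price for an agent that has not yet been suggested is their penalty function $f_0$. Their algorithm PAW fills the suggested agent up to a fixed level and then water-fills, which is a divisible precursor of Section~\ref{sec:unweighted}. The most recent guarantees are those of Lindermayr, Megow and Paul~\cite{lmp}, for vertex-weighted fractional matching with any number of batches and with one-by-one arrivals. We claim no priority for the curve $1+R+\ln(1-R)$ in the divisible model. Our contribution is to exceed it with indivisible items.

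\paragraph{Indivisible Matching with Advice.}
Choo et al.~\cite{cglb} proved that a $1$-consistent algorithm cannot be more than $\frac12$-robust under adversarial arrivals. Their positive results, like those of~\cite{bem}, assume a random arrival order. Dallot et al.~\cite{oag} study unweighted matching with adversarial arrivals in a different model of unreliable guidance. Borst and Springer~\cite{bs} do not consider advice. In the model of~\cite{cjs}, we know of no earlier indivisible algorithm that improves on the coin flip.

\section{Preliminaries}\label{sec:prelim}
Let $G=(N,M,E)$ be a bipartite graph with \emph{agents} $N$ and \emph{items} $M$. Agent $a$ has a known weight $w_a>0$, and in the \emph{unweighted} problem all weights are $1$. When item $o$ arrives, it reveals its neighbors and a \emph{suggestion} $s(o)$, which is either a neighbor or $\bot$. No agent is suggested twice. The algorithm matches $o$ to an unmatched neighbor or discards it. The instance, including the suggestions, is fixed before the algorithm makes its random choices.

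\paragraph{Notions of Robustness \& Consistency.}
The value of a matching is the total weight of its agents. We write $\ALG$, $\OPT$ and $\ADV$ for the values of the algorithm's matching, a maximum-value matching and the suggested matching.

\begin{definition}
An algorithm is \emph{$R$-robust} if $\E[\ALG]\ge R\cdot\OPT$ on every instance, and \emph{$C$-consistent} if $\E[\ALG]\ge C\cdot\ADV$ on every instance.
\end{definition}

\paragraph{Preference-based algorithms.}
Suppose that each item has a fixed strict order over a subset of its neighbors, and takes its favorite unmatched agent from that subset.

\begin{proposition}[Folklore]\label{prop:mono}
Run this procedure on agent sets $W\subseteq W'$. At all times, every agent of $W$ that is unmatched in the run on $W$ is unmatched in the run on $W'$. Hence each item does at least as well in the run on $W'$. If $W'=W\cup\{a\}$, the runs agree until $a$ is matched.
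\end{proposition}
\begin{proof}
Use induction on arrivals. If an item in the run on $W'$ takes an agent that is also available in the run on $W$, then that agent is its favorite in both runs, so it is taken in both. The other statements are immediate.
\end{proof}

\paragraph{An auxiliary function.}
Let $T(z)=z-1+e^{-z}=\int_0^z(1-e^{-t})\,dt$. Since $e^{-t}(1-e^{-t})\le1-e^{-t}\le t$ for $t\ge0$,
\begin{equation}\label{eq:T}
\tfrac12(1-e^{-z})^2\le T(z)\le\tfrac12z^2\qquad(z\ge0).
\end{equation}

\section{The Price of Robustness in Vertex-Weighted Matching}\label{sec:weighted}

\subsection{Discounted Ranking Till Threshold}
Fix a threshold $\gamma\in(0,1)$ and define
\[
Q=e^{1-\gamma},\qquad L=T(\gamma),\qquad
B=\max_{1-\gamma\le D\le1}\ \frac{e^D-Q}{e^D-1}\,e^{D-1}(1-D),\qquad \kappa=L-B.
\]
Clearly $B\ge0$, and Appendix~\ref{apx:B} shows that $B<L$. Thus $0<\kappa\le L$.

\begin{theorem}\label{thm:weighted}
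For every $\gamma\in(0,1)$, there is a randomized online algorithm for indivisible vertex-weighted matching that is $(1-e^{-\gamma})$-robust and $\bigl(1-\frac{L}{1+\kappa}\bigr)$-consistent.
\end{theorem}

For $R=1-e^{-\gamma}$ we have $1-L=1+R+\ln(1-R)$, so this implies Theorem~\ref{thm:w-informal}.

\paragraph{Prices.}
Each agent $a$ draws an independent uniform rank $\mu_a\in[0,1]$. Each item $o$ with a suggestion has a deterministic \emph{discount factor} $\rho_o\in[0,1)$, defined below. Item $o$ faces the price
\[
g_o(a)=\begin{cases}
e^{\mu_a-\gamma}&\text{if $a$ has not been suggested so far},\\
\rho_o\,e^{\mu_a-1}&\text{if }a=s(o),\\
e^{\mu_a-1}&\text{if $a$ was suggested by an earlier item}.
\end{cases}
\]
It takes the unmatched neighbor of largest \emph{utility} $w_a(1-g_o(a))$, provided this utility is positive. In particular, an agent with rank above $\gamma$ is never matched before it is suggested. Ties have probability zero, and we ignore them.

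\paragraph{Reservation prices.}
Fix an agent $a$ and all ranks except $\mu_a$. The \emph{run without $a$} deletes $a$ and leaves all other prices unchanged. Write the utility of item $o$ in that run as $w_a(1-p_o)$, where an unmatched item has utility $0$. Then $p_o\le1$, and $p_o$ may be negative. Proposition~\ref{prop:mono} gives two facts about the true run.
\begin{enumerate}
\item[(P1)] For every value of $\mu_a$, item $o$ has utility at least $w_a(1-p_o)$.
\item[(P2)] Agent $a$ is matched to its first neighbor $o$ with $g_o(a)<p_o$, and is unmatched if there is none.
\end{enumerate}

\paragraph{Choosing the discount.}
Let $a=s(o)$. Let $x\in[0,\gamma]$ be the maximum of $0$ and the numbers $\gamma+\ln p_{o'}$, over the earlier neighbors $o'$ of $a$ with $p_{o'}>0$. For $\rho\ge0$, let
\[
X(\rho)=\begin{cases}
x&\text{if }p_o\le0,\\
\max\bigl\{x,\ \min\{1,\ 1+\ln(p_o/\rho)\}\bigr\}&\text{if }p_o>0,
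\end{cases}
\]
where the second line is read as $1$ when $\rho=0$. By (P2), $a$ is matched before $o$ when $\mu_a<x$. Under discount factor $\rho$, it is matched to $o$ when $x<\mu_a<X(\rho)$, and it is still unmatched after $o$ when $\mu_a>X(\rho)$. Define
\[
\Phi_o(\rho)=\E\bigl[(Q-\rho)e^{x}-(1-\rho)e^{X(\rho)}\bigr],\qquad
\bar\rho=\frac{e-Q}{e-1}\in(0,1),
\]
where the expectation is over all ranks other than $\mu_a$.

The function $\Phi_o$ is determined by the revealed part of the instance and the earlier discount factors. It is continuous by dominated convergence. Since $Q-\bar\rho=e(1-\bar\rho)$, we have $\Phi_o(\bar\rho)\ge0$. We let $\rho_o$ be \emph{the smallest $\rho\in[0,\bar\rho]$ with $\Phi_o(\rho)\ge0$}. Thus
\begin{equation}\label{eq:tight}
\Phi_o(\rho_o)\ge0,\qquad\text{with equality if }\rho_o>0.
\end{equation}
This completes the description of DRTT. Appendix~\ref{apx:sample} replaces the expectation by polynomially many samples.

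\begin{lemma}\label{lem:w-rob}
DRTT is $(1-e^{-\gamma})$-robust.
\end{lemma}
\begin{lemma}\label{lem:w-con}
DRTT is $\bigl(1-\frac{L}{1+\kappa}\bigr)$-consistent.
\end{lemma}

One dual solution proves both lemmas. When $o$ is matched to $a$, set $\alpha_a=w_ag_o(a)$ and $\beta_o=w_a(1-g_o(a))$. Unmatched vertices receive $0$. These numbers are nonnegative and sum to $\ALG$, so for every matching $S\subseteq E$,
\begin{equation}\label{eq:dual}
\E[\ALG]\ge\sum_{(o,a)\in S}\E[\alpha_a+\beta_o].
\end{equation}
We first bound the edges outside the suggested matching. This also explains the definition of $\Phi_o$.

\begin{claim}\label{clm:other}
If $(o',a)\in E$ and $a\ne s(o')$, then $\E[\alpha_a+\beta_{o'}]\ge(1-e^{-\gamma})w_a$.
\end{claim}
\begin{proof}
Fix all ranks but $\mu_a$, and write $\E_a$ for the expectation over $\mu_a$. By (P1), $\beta_{o'}\ge w_a(1-p_{o'})$.

Suppose that $a$ has not been suggested when $o'$ arrives. Whenever $e^{\mu_a-\gamma}<p_{o'}$, agent $a$ is matched no later than $o'$, at price $e^{\mu_a-\gamma}$. Integrating over these ranks gives $\E_a[\alpha_a]\ge w_a(p_{o'}-e^{-\gamma})^+$, and the claim follows.

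Otherwise $a=s(o)$ for an earlier item $o$. Write $\rho=\rho_o$ and $X=X(\rho)$. If $\mu_a>X$ and $e^{\mu_a-1}<p_{o'}$, then $a$ is matched after $o$, at price $e^{\mu_a-1}$. Therefore
\begin{align*}
\frac{\E_a[\alpha_a+\beta_{o'}]}{w_a}
&\ge\int_0^xe^{z-\gamma}dz+\int_x^X\rho e^{z-1}dz+(p_{o'}-e^{X-1})^++1-p_{o'}\\
&\ge1-e^{-\gamma}+\frac1e\bigl((Q-\rho)e^x-(1-\rho)e^X\bigr).
\end{align*}
The last term has expectation $\Phi_o(\rho)/e\ge0$.
\end{proof}

The next inequality is the core of the proof. It bounds the shortfall on a suggested edge by a fixed multiple of the slack that appeared in the last display.

\begin{claim}\label{clm:pointwise}
For every $\rho\in[0,\bar\rho]$ there is a number $m(\rho)\in[0,\frac1{1-\bar\rho}]$, with $m(0)=0$, such that for all $x\in[0,\gamma]$ and $p_o\le1$, the value $X=X(\rho)$ satisfies
\begin{equation}\label{eq:pointwise}
p_o(1-X+x)+\kappa(1-X)\ \le\ e^{x-\gamma}+\gamma-1+m(\rho)\bigl((Q-\rho)e^x-(1-\rho)e^X\bigr).
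\end{equation}
\end{claim}
\begin{proof}
We use the identities
\begin{equation}\label{eq:two}
e^{x-\gamma}+\gamma-1\ =\ x+T(\gamma-x)\ =\ L+e^{-\gamma}(e^x-1).
\end{equation}
First let $\rho=0$. If $p_o>0$, then $X=1$ and the left side of~\eqref{eq:pointwise} is at most $x$. If $p_o\le0$, it is at most $\kappa\le L$. Both cases follow from~\eqref{eq:two}.

Now let $\rho>0$. Define $D$ by $e^D=\frac{Q-\rho}{1-\rho}$. Then $D\in(1-\gamma,1]$ and $\rho=\frac{e^D-Q}{e^D-1}$. Set $m(\rho)=\frac{\rho D}{e(1-\rho)}$, so that the last term of~\eqref{eq:pointwise} equals
\[
\Delta=\rho D\,(e^{x+D-1}-e^{X-1}).
\]

\emph{Case $X<1$.} Here $p_o\le\rho e^{X-1}$. Let $d=X-x\in[0,1]$. The inequality $1+D-d\le e^{D-d}$ rearranges to $e^d(1-d)\le e^D(1-D)+D(e^D-e^d)$. Multiplying by $\rho e^{x-1}$ gives
\[
p_o(1-X+x)\le e^x\cdot\rho e^{D-1}(1-D)+\Delta\le Be^x+\Delta.
\]
So the left side of~\eqref{eq:pointwise} is at most $Be^x+\kappa+\Delta=L+B(e^x-1)+\Delta$. As $B\le L\le e^{-\gamma}$, we are done by~\eqref{eq:two}.

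\emph{Case $X=1$.} The left side is at most $x$. Let $t=1-D-x$. By~\eqref{eq:two}, it suffices to show
\[
-\Delta=\rho D(1-e^{-t})\le T(\gamma-x).
\]
This is trivial for $t\le0$, so let $t>0$. Put $h=D-1+\gamma>0$. Then $\gamma-x=t+h$ and $\rho=\frac{1-e^{-h}}{1-e^{-D}}$. Since $\frac{D}{1-e^{-D}}\le1+D\le2$, we get $-\Delta\le2(1-e^{-t})(1-e^{-h})$. On the other hand,
\[
T(t+h)=T(t)+T(h)+(1-e^{-t})(1-e^{-h})\ge2(1-e^{-t})(1-e^{-h}),
\]
by~\eqref{eq:T} and the AM-GM inequality.
\end{proof}

Because the multiplier $m(\rho)$ does not depend on the ranks, we can average this inequality.

\begin{claim}\label{clm:suggested}
If $a=s(o)$, then $\E[\alpha_a+\beta_o]\ge w_a\bigl(1-L+\kappa\Pr[a\text{ is never matched}]\bigr)$.
\end{claim}
\begin{proof}
Fix all ranks but $\mu_a$, and write $\rho=\rho_o$ and $X=X(\rho)$. For $\mu_a\in(x,X)$ we have $\alpha_a+\beta_o=w_a$. For other ranks $\beta_o\ge w_a(1-p_o)$, and for $\mu_a<x$ we also have $\alpha_a=w_ae^{\mu_a-\gamma}$. Hence, by Claim~\ref{clm:pointwise},
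\begin{align*}
\frac{\E_a[\alpha_a+\beta_o]}{w_a}&\ge e^{x-\gamma}-e^{-\gamma}+1-p_o(1-X+x)\\
&\ge1-L+\kappa(1-X)-m(\rho)\bigl((Q-\rho)e^x-(1-\rho)e^X\bigr).
\end{align*}
The subtracted term has expectation $m(\rho)\Phi_o(\rho)$, which is $0$ by~\eqref{eq:tight} and $m(0)=0$. Finally, $\E[1-X]$ is the probability that $a$ is unmatched just after $o$. This is at least the probability that $a$ is never matched.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:w-rob}]
We have $1-L\ge1-e^{-\gamma}$. So Claims~\ref{clm:other} and~\ref{clm:suggested} give $\E[\alpha_a+\beta_o]\ge(1-e^{-\gamma})w_a$ on every edge. Apply~\eqref{eq:dual} to an optimal matching.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:w-con}]
The suggested agents that are never matched have total weight at least $\ADV-\ALG$. Applying~\eqref{eq:dual} and Claim~\ref{clm:suggested} to the suggested matching gives
\[
\E[\ALG]\ge(1-L)\ADV+\kappa\,(\ADV-\E[\ALG]).
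\]
Rearranging proves the lemma, and with it Theorem~\ref{thm:weighted}.
\end{proof}

\subsection{Impossibility Result}
The loss of DRTT is below $-R-\ln(1-R)=\sum_{j\ge2}R^j/j$, which is at most $R^2$ for $R\le1-\frac1e$. This order of growth is optimal. The bound below is a simplified form of one due to Jin and Ma~\cite{jinma}, included for completeness.

\begin{proposition}
Every $R$-robust and $C$-consistent algorithm for vertex-weighted matching with $R>0$ has $1-C\ge R^2/4$.
\end{proposition}
\begin{proof}
Take agents $a$ and $b$ of weights $w=R/2$ and $1$. The first item is adjacent to both and suggests $a$. Let $\pi$ be the probability that it is matched to $b$. If the instance ends here, robustness requires $\pi+(1-\pi)w\ge2w$, so $\pi\ge\frac{w}{1-w}$. Suppose instead that a second item arrives, adjacent only to $b$ and suggesting it. Then $\ADV=1+w$ and $\E[\ALG]\le1+(1-\pi)w$. Hence $1-C\ge\frac{\pi w}{1+w}\ge w^2$.
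\end{proof}

\section{The Price of Robustness in Unweighted Matching}\label{sec:unweighted}
We now let all weights be $1$, so that robustness $\frac12$ costs nothing.

\subsection{Guided Hybrid Ranking}

\begin{theorem}\label{thm:unweighted}
For every $\eta\in(0,\frac15]$, there is a randomized online algorithm for indivisible unweighted matching with robustness and consistency
\[
R=\frac12+\frac\eta4-\frac{3\eta^2}8,\qquad C=1-\eta(1-\eta)^{(1-\eta)/\eta}.
\]
\end{theorem}

As $\eta\to0$ we have $1-C=\eta/e+O(\eta^2)$. At $\eta=\frac18$ we get $R>0.5253$ and $C>0.9509$. At the same robustness, the coin flip has consistency below $0.930$, and the guarantee of PAW~\cite{cjs} is below $0.949$. Randomizing between this algorithm and either endpoint of the coin flip therefore beats the coin flip on the whole open interval. This gives Theorem~\ref{thm:u-informal}.

\paragraph{Completing the suggestions.}
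We first revise the suggestions online. If $s(o)$ is $\bot$ or has already been used as a revised suggestion, we replace it by the first unused neighbor of $o$, or by $\bot$ if there is none. Every originally suggested agent is still suggested, so $\ADV$ does not decrease. We may thus assume:
\begin{equation}\label{eq:maximal}
\text{if $s(o)=\bot$, then every neighbor of $o$ was suggested before $o$ arrived.}
\end{equation}

\paragraph{The guide.}
Let $\gamma=1-\eta$ and $\tau(\lambda)=\min\{1,\gamma e^\lambda\}$. Each agent $b$ has a deterministic \emph{load} $\ell_b$, initially $0$. Suppose $o$ arrives with $s(o)=a$. Let $U_o$ be the set of its neighbors other than $a$ that have not yet been suggested. If $U_o=\emptyset$, set $\lambda_o=\infty$. Otherwise let $\lambda_o$ be the smallest $\lambda\ge0$ with
\begin{equation}\label{eq:level}
\sum_{b\in U_o}(\lambda-\ell_b)^+=1-e^{-\ell_a}\tau(\lambda).
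\end{equation}
A solution exists by continuity, since the left side starts at $0$ and is unbounded, while the right side lies in $[0,1]$. Set $\tau_a=\tau(\lambda_o)$ and $m_o=1-e^{-\ell_a}\tau_a$. Then raise every $\ell_b$ with $b\in U_o$ to $\max\{\ell_b,\lambda_o\}$. An agent's load never changes once the agent is suggested.

\paragraph{The matching.}
Each agent $a$ draws an independent uniform rank $\mu_a\in[0,1]$. An item $o$ with a suggestion, $U_o\neq\emptyset$ and $m_o>0$ independently draws a \emph{backup} from $U_o$. It picks each agent with probability equal to that agent's load increase divided by $m_o$. We handle $o$ as follows.
\begin{enumerate}
\item Suppose $s(o)=a$. If $a$ is unmatched and $\mu_a\le\tau_a$, match $o$ to $a$. Otherwise $o$ \emph{deviates}. In that case it \emph{marks} its backup, if it has one, and is matched to the backup if that agent is free.
\item Suppose $s(o)=\bot$. Match $o$ to its unmatched neighbor of smallest rank, if there is one.
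\end{enumerate}
By~\eqref{eq:maximal}, step~2 involves only agents that step~1 will never consider again, so it does not affect step~1. In particular, an agent that has not yet been suggested is matched exactly when it is marked.

\begin{lemma}\label{lem:u-con}
Guided Hybrid Ranking is $(1-\eta\gamma^{\gamma/\eta})$-consistent.
\end{lemma}
\begin{lemma}\label{lem:u-rob}
Guided Hybrid Ranking is $(\frac12+\frac\eta4-\frac{3\eta^2}8)$-robust.
\end{lemma}

We reduce both lemmas to inequalities about the guide. The first step relates marks to loads.

\begin{claim}\label{clm:marks}
At any time, let $S$ be a set of agents that have not yet been suggested, and let $P(S)$ be the probability that none of them is marked. Then $P(S)\le e^{-\ell(S)}$, where $\ell(S)=\sum_{b\in S}\ell_b$.
\end{claim}
\begin{proof}
Use induction on arrivals. Only items with a backup change marks or loads. Let $o$ be such an item, with $s(o)=a\notin S$, and let $f$ be the probability that its backup lies in $S$. Then $\ell(S)$ grows by $fm_o$. The rank $\mu_a$ has not been consulted before, so the new value of $P(S)$ is, in terms of the old values,
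\[
(1-f)P(S)+f\tau_aP(S\cup\{a\})\le e^{-\ell(S)}(1-fm_o)\le e^{-\ell(S)-fm_o}.\qedhere
\]
\end{proof}

From now on $\ell_b$ denotes the final load, and $v_b=e^{-\ell_b}$. For a suggested agent $a$, let $P_a$ be the probability that it is unmarked when suggested. Claim~\ref{clm:marks} gives $P_a\le v_a$. Fix a maximum matching $S^*$, and let $J$ be the set of agents that $S^*$ matches to items without a suggestion. By~\eqref{eq:maximal}, every agent of $J$ is suggested.

\begin{claim}\label{clm:step2}
The expected number of matches made in step~2 is at least $\sum_{a\in J}P_a(1-e^{\tau_a-1})$.
\end{claim}
\begin{proof}
Step~2 runs RANKING on the set of suggested agents $b$ that are unmarked and have $\mu_b>\tau_b$. When it matches $o$ to $a$, set $\alpha_a=e^{\mu_a-1}$ and $\beta_o=1-\alpha_a$. All other dual values are $0$. It suffices to prove $\E[\alpha_a+\beta_o]\ge P_a(1-e^{\tau_a-1})$ for each $(o,a)\in S^*$ with $a\in J$. We may assume $\tau_a<1$.

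Fix all backups and all ranks but $\mu_a$. This determines whether $a$ is marked; suppose it is not. Step~1 behaves identically for all $\mu_a>\tau_a$, and leaves some set $W\cup\{a\}$ to step~2, with $a\notin W$. If instead $\mu_a\le\tau_a$, the item that suggests $a$ does not deviate. An item deviates exactly when its suggested agent is marked or has rank above its threshold. So, by induction on arrivals, the sets of deviating items and of marked agents can only shrink. Hence step~2 runs on a superset of $W$ for every $\mu_a$.

Let $\theta$ be the rank of the partner of $o$ when step~2 is run on $W$, with $\theta=1$ if there is none. By Proposition~\ref{prop:mono}, $\beta_o\ge1-e^{\theta-1}$ for every $\mu_a$, and step~2 matches $a$ whenever $\tau_a<\mu_a<\theta$. The conditional expectation of $\alpha_a+\beta_o$ is thus at least
\[
(e^{\theta-1}-e^{\tau_a-1})^++1-e^{\theta-1}\ge1-e^{\tau_a-1}.\qedhere
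\]
\end{proof}

Next we divide the value of the guide between agents and items. Let $\sigma\ge0$ be a nonincreasing function with $\sigma(\infty)=0$. For each suggested pair $(o,a)$, meaning $a=s(o)$, define
\[
Z_o=A(\ell_a)+v_a\tau_a+(1-v_a\tau_a)\sigma(\lambda_o),\qquad\text{where}\quad A(\ell)=\int_0^\ell\bigl(e^{-z}-\sigma(z)\bigr)dz.
\]

\begin{claim}\label{clm:value}
For every such $\sigma$,
\[
\E[\ALG]\ge\sum_{o:\,s(o)\ne\bot}Z_o+\sum_{b\text{ never suggested}}A(\ell_b)+\sum_{a\in J}v_a(1-e^{\tau_a-1}).
\]
\end{claim}
\begin{proof}
An agent $b$ that is never suggested is matched with probability at least $1-v_b$. A suggested agent $a$ is matched in step~1 with probability $1-P_a(1-\tau_a)$. If $a\in J$, add its term from Claim~\ref{clm:step2}. The result is nonincreasing in $P_a$, because $1-e^{\tau_a-1}\le1-\tau_a$. So we may replace $P_a$ by $v_a$, which gives
\[
\E[\ALG]\ge\sum_{b\in N}(1-v_b)+\sum_{a\text{ suggested}}v_a\tau_a+\sum_{a\in J}v_a(1-e^{\tau_a-1}).
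\]
Now $1-v_b=A(\ell_b)+\int_0^{\ell_b}\sigma$. An item $o$ with $\lambda_o<\infty$ adds load $m_o$ at levels at most $\lambda_o$. Hence $\sum_b\int_0^{\ell_b}\sigma\ge\sum_om_o\sigma(\lambda_o)$, and the claim follows.
\end{proof}

The two lemmas come from two choices of $\sigma$. In both proofs, for a suggested pair $(o,a)$ we write $v=v_a$, $u=e^{-\lambda_o}$ and $\tau=\tau_a$. Thus $\tau=\gamma/u$ if $u\ge\gamma$, and $\tau=1$ otherwise.

\begin{proof}[Proof of Lemma~\ref{lem:u-con}]
Let $\nu=\gamma/\eta$ and $\varepsilon=\eta\gamma^\nu$. Take $\sigma(z)=\bigl(e^{-z}-\gamma(\gamma e^z)^\nu\bigr)^+$, which vanishes for $z\ge\ln(1/\gamma)$. Then $A\ge0$, and integration gives
\[
A(\ell_a)+\varepsilon=\begin{cases}\eta(\gamma/v)^\nu&\text{if }v\ge\gamma,\\1-v&\text{if }v<\gamma.\end{cases}
\]
The right side is the maximum of $t^\nu(1-vt)$ over $t\in[0,1]$, attained at $t=\min\{1,\gamma/v\}$.

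We also have $1-\sigma(\lambda_o)\le\tau^\nu$. For $u\le\gamma$ both sides are $1$. For $u>\gamma$ the inequality reads $1-u\le\eta\tau^\nu$, and convexity gives $\tau^\nu=(u/\gamma)^{-\nu}\ge1-\nu(u/\gamma-1)=(1-u)/\eta$. Therefore
\[
Z_o=1+A(\ell_a)-(1-v\tau)(1-\sigma(\lambda_o))\ge1+A(\ell_a)-\tau^\nu(1-v\tau)\ge1-\varepsilon.
\]
Claim~\ref{clm:value} now gives $\E[\ALG]\ge(1-\varepsilon)\ADV$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:u-rob}]
Let $R=\frac12+\frac\eta4-\frac{3\eta^2}8\le\frac{11}{20}$, and take $\sigma(z)=\frac12e^{-2z}$. Then $A(\ell)=\frac34-e^{-\ell}+\frac14e^{-2\ell}$ is nonnegative and increasing. Put $\psi=1-\tau\le\eta\le\frac15$. If $\psi>0$ then $u\ge\frac45$, so $\psi\le u^2/2$ in all cases. We first prove that every suggested pair satisfies
\begin{align}
Z_o&\ge\tfrac34,\label{eq:one}\\
Z_o+A(\lambda_o)+v(1-e^{-\psi})&\ge2R.\label{eq:both}
\end{align}
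For~\eqref{eq:one}, use $1-v\tau\ge\psi$ to get
\[
Z_o=\tfrac34+\tfrac14v^2-v\psi+\tfrac12(1-v\tau)u^2\ge\tfrac34-\psi^2+\tfrac12\psi u^2\ge\tfrac34.
\]
The left side of~\eqref{eq:both} equals $\frac32-u+\frac34u^2+\frac14v^2-v\bigl(T(\psi)+\frac12\tau u^2\bigr)$. Minimizing over $v$ shows that it is at least
\[
F(u)=\tfrac32-u+\tfrac34u^2-\bigl(T(\psi)+\tfrac12\tau u^2\bigr)^2.
\]
On $[0,\gamma]$ we have $F(u)=\frac32-u+\frac34u^2-\frac14u^4$, which is decreasing. So it suffices to consider $u\in[\gamma,1]$, where $\tau u=\gamma$ and $\psi u=u-\gamma$. By~\eqref{eq:T}, $T(\psi)\le\psi^2/2\le\psi u^2$, and so
\[
\bigl(T(\psi)+\tfrac12\tau u^2\bigr)^2=\tfrac14\gamma^2u^2+T(\psi)\bigl(\tau u^2+T(\psi)\bigr)\le\tfrac14\gamma^2u^2+\tfrac12(u-\gamma)^2.
\]
Hence $F(u)\ge\frac32-\frac12\gamma^2-(1-\gamma)u+\frac14(1-\gamma^2)u^2$. This quadratic is decreasing on $[0,1]$, and at $u=1$ it equals $\frac34+\gamma-\frac34\gamma^2=2R$. This proves~\eqref{eq:both}.

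Now charge $R$ for each edge of $S^*$ to the suggested pairs. By~\eqref{eq:maximal}, at least one endpoint of the edge lies in such a pair. If exactly one does, charge $R$ to its pair. If both do, charge $\frac15$ to the pair of the item and $R-\frac15$ to the pair of the agent. Each pair $(o,a)$ is charged at most once through $o$ and once through $a$. We pay its charge with terms from Claim~\ref{clm:value}.
\begin{itemize}
\item Suppose $S^*$ does not match $o$ to a never-suggested agent. The charge is at most $R+\frac15\le\frac34$, and $Z_o$ covers it by~\eqref{eq:one}.
\item Suppose $S^*$ matches $o$ to a never-suggested agent $b$. Then $b\in U_o$, so $A(\ell_b)\ge A(\lambda_o)$. If $a\in J$, the charge is $2R$, and $Z_o+A(\ell_b)+v(1-e^{-\psi})$ covers it by~\eqref{eq:both}. If $a\notin J$, the charge is at most $2R-\frac15$. Since $v(1-e^{-\psi})\le\frac15$, it is covered by $Z_o+A(\ell_b)$.
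\end{itemize}
No term is used twice, so $\E[\ALG]\ge R\cdot\OPT$. This completes the proof of Theorem~\ref{thm:unweighted}.
\end{proof}

\section{Discussion \& Open Questions}\label{sec:discuss}
Divisibility is not needed to beat the coin flip in online matching with advice. With vertex weights, robustness $R$ costs $\Theta(R^2)$ in consistency, and a rank threshold with one calibrated discount per item achieves this.

Three questions remain. (1) What is the exact frontier, and is it the same for divisible and indivisible items? (2) Our unweighted guarantee exceeds that of PAW only near $R=\frac12$. Can an indivisible algorithm match PAW everywhere? (3) Do our guarantees extend to fractional suggestions, which LAB allows?

\appendix
\section{Appendix}

\subsection{The Inequality $B<L$}\label{apx:B}
By compactness, it suffices to prove strict inequality for each $D\in[1-\gamma,1]$. Let $k=\frac{1-D}{1-e^{-D}}$. Since $eL=Q-e\ln Q$, the required inequality is
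\[
ke^D<f(Q),\qquad\text{where } f(q)=(1+k)q-e\ln q.
\]
For $k=0$ it says $L>0$. For $k\ge e-1$, the function $f$ is strictly increasing on $[1,\infty)$. Then $f(Q)>1+k\ge ke^D$, because $k(e^D-1)=e^D(1-D)\le1$.

Now let $0<k<e-1$, and set $z=\ln(1+k)\in(0,1)$ and $V=k/z=\int_0^1e^{zt}dt\in(1,e-1)$. The minimum of $f$ over $q>0$ is $ez$, so it suffices to show $D<1-\ln V$. The increasing function $H(t)=t+k(1-e^{-t})$ satisfies $H(D)=1$ and
\[
H(1-\ln V)=1-\ln V+zV(1-V/e).
\]
Concavity gives $V(1-V/e)\ge1-1/e$ on $[1,e-1]$, and Jensen's inequality gives $V\le(e-1)^z$. As $\ln(e-1)<0.55<1-1/e$, we get $H(1-\ln V)>1=H(D)$, as required. \qed

\subsection{Comparison with LAB}\label{apx:lab}
For $\lambda\in(0,1)$, Theorem~1 of~\cite{cjs} states that LAB has consistency $1+\lambda-e^{\lambda-1}$ and robustness
\[
r(\lambda)=1-e^{\lambda-1}-(e^{\lambda-1}-\lambda)\ln(1-\lambda e^{1-\lambda})-\lambda(1-\lambda).
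\]
Take $\gamma=1-\lambda$. Their consistency is then $1-L$, which is smaller than ours. Let $t=1-\lambda e^{1-\lambda}\in(0,1)$. Since $e^{1-\lambda}\ge2-\lambda$, we have $t\le(1-\lambda)^2$. Using $-\ln t\le(1-t)/\sqrt t$,
\[
-(e^{\lambda-1}-\lambda)\ln t=\frac{\lambda t}{1-t}\,(-\ln t)\le\lambda\sqrt t\le\lambda(1-\lambda).
\]
Hence $r(\lambda)\le1-e^{-\gamma}$, which is the robustness of DRTT.

\subsection{Computing the Discounts by Sampling}\label{apx:sample}
Replace $\Phi_o$ by its average $\widehat\Phi_o$ over $n$ fresh independent rank vectors. Each vector requires one simulation of the arrivals so far. The function $\widehat\Phi_o$ is again continuous and nonnegative at $\bar\rho$. Moreover, $\rho\,\widehat\Phi_o(\rho)$ is piecewise quadratic with at most $2n$ breakpoints. So $\rho_o$ can be found in polynomial time, counting real arithmetic and elementary functions at unit cost.

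\begin{proposition}
For fixed $\gamma\in(0,1)$, sampling lowers the robustness and consistency in Theorem~\ref{thm:weighted} by $O(n^{-1/2})$.
\end{proposition}
\begin{proof}
Condition on all samples. The discount factors are then constants, and the true ranks remain independent and uniform. Let $\xi_o=\sup_{\rho\in[0,\bar\rho]}|\widehat\Phi_o(\rho)-\Phi_o(\rho)|$. In place of~\eqref{eq:tight}, we have $\Phi_o(\rho_o)\ge-\xi_o$, and $\Phi_o(\rho_o)\le\xi_o$ if $\rho_o>0$. So Claims~\ref{clm:other} and~\ref{clm:suggested} lose at most $w_a\xi_o/(1-\bar\rho)$ on each edge at $a=s(o)$, and nothing at agents that are never suggested. It remains to show $\E[\xi_o]=O(n^{-1/2})$.

Condition only on the samples of earlier items. The sample mean of the bounded variable $e^x$ has expected error $O(n^{-1/2})$. For $z\in[0,1)$, let $Y_z=2$ if $x>z$, and $Y_z=p_oe^{1-z}$ otherwise. Then
\[
e^{X(\rho)}=1+\int_0^1e^z\,\mathbf 1[Y_z>\rho]\,dz.
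\]
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{massart} says that the empirical distribution function of $n$ independent copies of a real random variable has uniform error above $t$ with probability at most $2e^{-2nt^2}$. Its expected uniform error is thus $O(n^{-1/2})$. Applying this to each $Y_z$ and integrating over $z$ completes the proof.
\end{proof}

\end{document}
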